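# The large kernel conjecture for Jacquet–Rallis orbital integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, in every rank, the conjecture of Li, Rapoport and Zhang that the spherical Hecke functions whose Jacquet–Rallis orbital integrals have zero derivative on all non-split orbits generate the unit ideal. We also determine the order of growth of the image of the derivative map, and prove Chen's conjecture that its semi-Lie analogue is injective.

## 1. Introduction

### 1.1. Overview of the results

The arithmetic fundamental lemma [Zh] expresses intersection numbers on unitary Rapoport–Zink spaces as derivatives of orbital integrals. Li, Rapoport and Zhang [LRZ] have conjectured that it extends from the unit element to the whole spherical Hecke algebra, as the Jacquet–Rallis fundamental lemma does [Le]. This led them to ask how much of a Hecke function these derivatives can see.

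Let $E/F$ be an unramified quadratic extension of $p$-adic fields, with $p$ odd. Let $G=\mathrm{GL}_n(E)\times \mathrm{GL}_{n+1}(E)$, with subgroups $H=\mathrm{GL}_n(E)$ and $H'=\mathrm{GL}_n(F)\times\mathrm{GL}_{n+1}(F)$, and let $\mathcal H$ be its spherical Hecke algebra. For $\gamma\in G$ regular semisimple and $f\in\mathcal H$, put
$$\operatorname{Orb}(\gamma,f,s)=\int_{H\times H'}f(h^{-1}\gamma h')\,|\det h|_E^s\,\eta(h')\,dh\,dh',$$
where $\eta$ is the usual quadratic character. We call $\gamma$ *non-split* if it matches an element of the unitary group of the non-split Hermitian space. We write $\partial\mathrm{Orb}(f)$ for the derivative at $s=0$, regarded as a function on the non-split elements.

The *large kernel conjecture* [LRZ, Conjecture 1.0.2] asserts that the subspace $\ker\partial\mathrm{Orb}$ generates the unit ideal of $\mathcal H$. It is proved there for $n=1$ by explicit computation, and we know of no earlier proof for any $n\ge2$. It is the case $k=2$ of our main result.

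**Theorem A.** *Let $n,k\ge1$. The functions $f\in\mathcal H$ such that $\operatorname{Orb}(\gamma,f,s)$ vanishes to order at least $k$ at $s=0$, for every non-split $\gamma$, generate the unit ideal of $\mathcal H$.*

The conjecture has a second clause, with intersection numbers in place of $\partial\mathrm{Orb}$. For general Hecke functions, the definition of these numbers depends on a commutativity conjecture. Since base change of Hecke algebras is surjective, the second clause follows from Theorem A if one grants the conjectural arithmetic fundamental lemma of [LRZ]. We do not prove that clause unconditionally.

For $n=1$ the image of $\partial\mathrm{Orb}$ is two-dimensional [LRZ, Theorem 8.2.3]. In general, let $\mathcal H_{\le d}$ consist of the functions supported where $\varpi^dg$ and $\varpi^dg^{-1}$ are integral, with $\varpi$ a uniformizer.

**Theorem B.** *As $d\to\infty$, we have $\dim\partial\mathrm{Orb}(\mathcal H_{\le d})\asymp d^{\,n-1}$.*

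The space $\mathcal M$ of spherical functions on $G/H'$, through which all the orbital integrals factor, has growth $d^{\,n}$. In contrast, the kernel disappears if we use only one factor of $G$.

**Theorem C.** *Let $n\ge2$. If $f\in\ker\partial\mathrm{Orb}$ has the form $f_1\otimes1$ or $1\otimes f_2$, then its image in $\mathcal M$ is zero. Moreover, for every $m\geq 1$, the derivative of the semi-Lie orbital integral on non-split orbits is injective on spherical functions on $\mathrm{GL}_m(E)/\mathrm{GL}_m(F)$.*

The last assertion is the *large image conjecture* of Chen [Ch, Conjecture 1.4], who proved it for $m=2$.

### 1.2. Outline of the paper

Section 2 rewrites the orbital integrals in terms of pairs of semilinear involutions. In §3 we identify $\mathcal M$, as a vector space, with a ring of symmetric polynomials.

Sections 4–6 prove a relation valid for all $s$ (Theorem 6.1.1): the non-split orbital integrals kill a principal ideal of this ring. First, a product of Euler factors kills the contribution of the boundary of an open set in $H\backslash G$ to a Jacquet module. Secondly, test functions supported in that open set meet only split orbits, once they are moved far enough by a Levi subgroup. Section 7 gives lower bounds for the image, and proves Theorems B and C.

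Several of the techniques are borrowed. Tracing a non-spherical test function down to hyperspecial level, and then converting it into a Hecke operator by cyclicity, is a method of Loeffler, Skinner and Zerbes [LSZ, §4]. Contracting translates of an open orbit are used in [SV] and [Lo]. The computation in §4 follows the pattern of the geometric lemma of [BZ].

## 2. The groups $G$ and $H$

### 2.1. Notation

Let $\mathcal O_F\subset\mathcal O$ be the rings of integers of $F\subset E$. Let $\varpi\in F$ be a uniformizer, $q$ the residue cardinality of $F$, and $v$ the valuation. On $E$ we use $|\cdot|=q^{-2v(\cdot)}$. Put $G_m=\mathrm{GL}_m(E)$, $K_m=\mathrm{GL}_m(\mathcal O)$ and $K=K_n\times K_{n+1}$. Haar measures give the integral points volume 1, and $e_K$ denotes averaging over $K$.

We write $\mathcal S(Y)$ for the locally constant, compactly supported complex functions on $Y$. The conditions in Theorem A are defined over $\mathbf Q$, so using complex coefficients loses nothing.

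Write $E^{n+1}=E^n\oplus Ee$, with last coordinate $e^*$. The group $H=G_n$ acts on $E^{n+1}$ fixing $e$, and embeds diagonally in $G$. Let $\tilde\eta$ be the character $(-1)^{v(\det)}$ of the factor of $G$ of even rank. Then $\eta=\tilde\eta|_{H'}$.

### 2.2. Pairs of involutions

Let $S_m$ be the space of conjugate-linear involutions of $E^m$. The group $G_m$ acts transitively by conjugation, and coordinatewise conjugation $\sigma_0$ has stabilizer $\mathrm{GL}_m(F)$. Put $S=S_n\times S_{n+1}$, with base point $\rho_0=(\sigma_0,\sigma_0)$.

Given $\rho=(\sigma,\tau)\in S$, extend $\sigma$ to $E^{n+1}$ by $\sigma e=e$, and set
$$T=\tau\sigma,\qquad \Delta(\rho)=\det\big(e^*T^{i-j}e\big)_{0\le i,j\le n}.$$
The matrix here is Hermitian, since $\sigma T\sigma=T^{-1}$. We call $\rho$ *regular* if $\Delta(\rho)\ne0$. A regular pair is *split* or *non-split* according as $v(\Delta(\rho))$ is even or odd. These notions are $H$-invariant.

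**Lemma 2.2.1.** *The pair $\rho$ is regular if and only if both of the following hold:*

1. *no proper subspace containing $e$ is stable under $\sigma$ and $\tau$;*
2. *there is a non-degenerate Hermitian form with $(\,\cdot\,,e)=e^*$ for which $\sigma$ and $\tau$ are anti-unitary.*

*In this case $\Delta(\rho)$ is a Gram determinant of the form.*

*Proof.* If $\rho$ is regular, then $e$ is cyclic for $T$. The formula $(Q_1(T)e,Q_2(T)e)=e^*\bar Q_2(T^{-1})Q_1(T)e$ defines the required form. Conversely, $E[T]e$ is stable under $\sigma$ and $\tau$. So (1) implies that $e,\dots,T^ne$ is a basis, and by (2) its Gram determinant is $\Delta(\rho)$. ∎

Let $\rho=\gamma\rho_0$ with $\gamma=(\gamma_1,\gamma_2)$, and put $g=\gamma_1^{-1}\gamma_2$. Then $\gamma_1^{-1}T\gamma_1=g\bar g^{-1}$. By the lemma and the definition of matching [RSZ, §2], $\gamma$ is regular semisimple, or non-split, exactly when $\rho$ is regular, or non-split.

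### 2.3. Orbital integrals

For regular $\rho$ the orbit map $H\to S$ is proper. Indeed, a bound on $h\rho$ bounds the vectors $hT^ie$ and the covectors $e^*T^ih^{-1}$. For $\phi\in\mathcal S(S)$ we may therefore define
$$O(\rho,\phi)=\int_H\phi(h^{-1}\rho)\,t^{v(\det h)}\,dh\in\mathbf C[t^{\pm1}].$$
Let $\mathcal M=\mathcal S(S)^K$, and let $\phi_0$ be the characteristic function of $K\rho_0$. Integrating first over $H'$ gives
$$\operatorname{Orb}(\gamma,f,s)=\tilde\eta(\gamma)\,O\big(\gamma\rho_0,(\tilde\eta f)*\phi_0\big)\big|_{t=-q^{-2s}}.\tag{1}$$
We call $(\tilde\eta f)*\phi_0$ the *image* of $f$ in $\mathcal M$. Put
$$\mathcal N_k=\{\phi\in\mathcal M:\ (t+1)^k\text{ divides }O(\rho,\phi)\text{ for all non-split }\rho\}.$$
We have $O(h\rho,\phi)=t^{v(\det h)}O(\rho,\phi)$. Thus if the derivative at $t=-1$ vanishes for both $\rho$ and $h\rho$, where $v(\det h)\neq0$, then the value vanishes too. Hence $\ker\partial\mathrm{Orb}$ is the preimage of $\mathcal N_2$.

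## 3. Spherical functions and cyclicity

### 3.1. Types

Fix $m=2r+\epsilon$ with $\epsilon\in\{0,1\}$. Entries in square brackets are present only if $\epsilon=1$.

For $\sigma\in S_m$ and a lattice $\Lambda$, the elementary divisors of $\sigma\Lambda$ relative to $\Lambda$ have the form $(\lambda_1,\dots,\lambda_r,[0],-\lambda_r,\dots,-\lambda_1)$, with $\lambda_1\ge\dots\ge\lambda_r\ge0$. We call $\lambda$ the *type* of $\sigma$ on $\Lambda$. The $K_m$-orbits on $S_m$ are the sets $S_m^\lambda$ of involutions of type $\lambda$ on $\mathcal O^m$ [Of]. Let $\sigma_1\in S_m^0$ be the involution with matrix
$$\begin{pmatrix}&&1_r\\&[1]&\\1_r&&\end{pmatrix}.$$
Let $\mathcal M_{\le d}\subset\mathcal M$ consist of the functions supported on orbits whose types have all entries at most $d$.

**Lemma 3.1.1.** *We have $\mathcal M_{\le d}\subset\mathcal H_{\le d}*\phi_0\subset\mathcal M_{\le2d}$. In particular, $\mathcal M=\mathcal H*\phi_0$.*

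*Proof.* The second inclusion is clear. For the first, work in one factor and put $g=\operatorname{diag}(\varpi^\lambda,1_{m-r})$. The support of $\mathbf 1_{K_mgK_m}*\phi_0$ is $K_mgS_m^0$. It contains $g\sigma_1$, which has type $\lambda$. For $j\le r$, the $j\times j$ minors of its elements have valuation at least $-(\lambda_1+\dots+\lambda_j)$. So every type that occurs has partial sums bounded by those of $\lambda$, and we conclude by induction. ∎

### 3.2. Explicit formulae

Let $W$ act on $x=(x_1,\dots,x_r)$ by permutations and inversions, and put $\tilde x=(x,[1],x^{-1})$. Define
$$\mathbf c_A=\prod_{i<j}\frac{1-q^{-2}x_j/x_i}{1-x_j/x_i},\qquad 
\mathbf c=\mathbf c_A\prod_{i<j}\frac{1-q^{-2}x_i^{-1}x_j^{-1}}{1-x_i^{-1}x_j^{-1}}\prod_i\frac{(1-q^{-1}x_i^{-1})(1-q^{-2\epsilon}x_i^{-1})}{1-x_i^{-2}},$$
and $\Sigma(Q)=\sum_{w\in W}w(Q\mathbf c)$. Macdonald's identities [Ma1] give the non-zero constants
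$$v_r:=\sum_{w\in\mathfrak S_r}w(\mathbf c_A)=\prod_{i=1}^r\frac{1-q^{-2i}}{1-q^{-2}},\qquad \Sigma(1)=v_r\prod_{i=1}^r(1-q^{1-2\epsilon-2i}).\tag{2}$$
Put $\langle\lambda\rangle=\sum_i(m+1-2i)\lambda_i$. Give $S_m$ the invariant measure for which $S_m^0$ has volume 1. We use Case 2 of the main results of [Of], which in our normalization reads as follows.

**Theorem 3.2.1 (Offen).** *The function $\Omega_x$ with value $q^{-\langle\lambda\rangle}\Sigma(x^\lambda)/\Sigma(1)$ on $S_m^\lambda$ is a Hecke eigenfunction with Satake parameter $\tilde x$. The transform $\phi\mapsto\hat\phi(x)=\int\phi\,\Omega_x$ is an isomorphism $\mathcal S(S_m)^{K_m}\to\mathbf C[x^{\pm1}]^W$.*

In particular $\widehat{f*\phi_0}(x)=\hat f(\tilde x)$, where $\hat f$ is the Satake transform.

Let $\omega_x$ be the zonal spherical function of $G_r$. By Macdonald's formula [Ma2, Chapter V],
$$p_\lambda(x):=q^{-(m-r)\sum\lambda_i}\,\omega_x(\varpi^\lambda)=v_r^{-1}q^{-\langle\lambda\rangle}\sum_{w\in\mathfrak S_r}w(x^\lambda\mathbf c_A).$$
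These are non-zero multiples of the Hall–Littlewood polynomials. We can therefore define a linear isomorphism
$$\Psi:\mathbf C[x]^{\mathfrak S_r}\to\mathcal S(S_m)^{K_m},\qquad \Psi(p_\lambda)=\mathbf 1_{S_m^\lambda}/\operatorname{vol}(S_m^\lambda).$$
Since $\mathbf c/\mathbf c_A$ is symmetric, Theorem 3.2.1 gives
$$\widehat{\Psi(Q)}=\Sigma(Q)/\Sigma(1).\tag{3}$$

For the product $S_n\times S_{n+1}$ we put $r=\lfloor n/2\rfloor$ and $r'=\lfloor (n+1)/2\rfloor=n-r$, and use variables $x_1,\dots,x_r$ and $y_1,\dots,y_{r'}$. We keep the notation $W,\mathbf c_A,\mathbf c,\Sigma$ for the products of the objects above. We obtain an isomorphism
$$\Psi:\mathcal R=\mathbf C[x,y]^{\mathfrak S_r\times\mathfrak S_{r'}}\longrightarrow\mathcal M.$$
It carries the space $\mathcal R_{\le d}$ of polynomials of degree at most $d$ in each variable onto $\mathcal M_{\le d}$.

### 3.3. A non-vanishing statement

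**Proposition 3.3.1.** *Suppose that $Q_0\in\mathcal R$ has no zero whose coordinates all have modulus at least 1. Then the $f\in\mathcal H$ with $f*\phi_0\in\Psi(Q_0\mathcal R)$ generate the unit ideal.*

*Proof.* Given a Satake parameter, we must find such an $f$ with $\hat f$ non-zero there. The parameters $(\tilde x,\tilde y)$ form a Zariski closed set. For a parameter outside it, choose $\hat f$ vanishing on this set but not at that parameter. Then $f*\phi_0=0$ by Theorem 3.2.1.

It remains, by Lemma 3.1.1 and (3), to find for each point $\xi=(x,y)$ of the torus some $Q\in\mathcal R$ with $\Sigma(Q_0Q)(\xi)\ne0$. Moving $\xi$ by $W$, we may assume that the moduli of the $x_i$, and those of the $y_j$, are non-increasing and at least 1.

Let $W_0\subset W$ be the stabilizer of the vector of moduli. It is a standard parabolic subgroup. Write $\mathbf c=\mathbf c_0\mathbf c_1$, where $\mathbf c_0$ collects the factors belonging to roots of $W_0$. Then $\mathbf c_1$ is $W_0$-invariant. It is regular and non-zero at $\xi$, since the monomials in its factors have modulus less than 1 there. By (2), applied to the factors of $W_0$, the sum $c_*=\sum_{w\in W_0}w(\mathbf c_0)$ is a non-zero constant.

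Since $Q_0$ does not vanish on $W_0\xi$, the Chinese remainder theorem gives $Q_1\in\mathbf C[x,y]$ such that $Q_0Q_1-1$ vanishes to high order on $W_0\xi$, and $Q_1$ vanishes to high order on the rest of $W\xi$. We take this order to exceed the pole orders of all the $w(\mathbf c)$ along a general line through $\xi$. Note that $w\xi\in W_0\xi$ only for $w\in W_0$. Approaching $\xi$ along that line, we find
$$\Sigma(Q_0Q_1)(\xi)=c_*\,\mathbf c_1(\xi)\ne0.$$
Finally, $Q=\sum_{w\in\mathfrak S_r\times\mathfrak S_{r'}}w(Q_1\mathbf c_A)$ lies in $\mathcal R$, and $\Sigma(Q_0Q)=v_rv_{r'}\Sigma(Q_0Q_1)$. ∎

## 4. Jacquet modules of the boundary

### 4.1. Preliminaries

Let $L\subset G$ be a Levi subgroup containing the diagonal torus, with Weyl group $W_L$. Every smooth representation $\pi$ of $L$ has a direct summand $\pi^{\mathrm{ur}}$ generated by its Iwahori-fixed vectors. The centre of this block is
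$$\mathfrak Z_L=\mathbf C[z_1^{\pm1},\dots,z_n^{\pm1},z_1'^{\pm1},\dots,z_{n+1}'^{\pm1}]^{W_L}.$$
Its action is compatible with normalized parabolic induction and with the normalized Jacquet functors $r_P$. On $L(\mathcal O)$-invariants it is the action of the spherical Hecke algebra $\mathcal H_L$, through the Satake isomorphism [BD]. We say that an element of $\mathfrak Z_L$ *kills* $\pi$ if it annihilates $\pi^{\mathrm{ur}}$.

Identify $X=H\backslash G$ with $G_{n+1}$ by $(g_1,g_2)\mapsto\theta=g_2^{-1}g_1$. Then $G$ acts on $\mathcal S(X)$ by $(g\Phi)(\theta)=\Phi(g_2^{-1}\theta g_1)$.

### 4.2. Annihilators

Let $A\subset E^n$ and $B\subset E^{n+1}$ be the coordinate subspaces with index sets $I$ and $J$. Let $P_{A,B}\subset G$ be their stabilizer. Define a closed $P_{A,B}$-stable subset of $X$, and a Laurent polynomial, by
$$Z_{A,B}=\{\theta:\ \theta(A\oplus Ee)\cap B\ne0,\quad \theta A+B\ne E^{n+1}\},$$
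$$D_{A,B}=\prod_{i\in I,\,j\in J}\big(1-q^{-1}(z_iz'_j)^{-1}\big)\prod_{i\notin I,\,j\notin J}\big(1-q^{-1}z_iz_j'\big).$$

**Proposition 4.2.1.** *Some power of $D_{A,B}$ kills $r_{P_{A,B}}\mathcal S(Z_{A,B})$.*

*Proof.* Stratify $Z_{A,B}$ by $k_1=\dim(\theta A\cap B)$ and $k_2=\dim(\theta(A\oplus Ee)\cap B)$. The function $k_1+k_2$ is upper semicontinuous and determines both numbers. By exactness, it suffices to show that $D_{A,B}$ kills the Jacquet module of each stratum. The strata are of two kinds:

(i) $\theta e\notin\theta A+B$, and $\dim(\theta A\cap B)=k\ge1$;

(ii) $\theta e\in\theta A+B$, and $\operatorname{codim}(\theta A+B)=k\ge1$.

The transpose-inverse automorphism carries a stratum of kind (ii) for $(I,J)$ to one of kind (i) for the complementary index sets, and it inverts all the $z_i$ and $z_j'$. So we need only show that the first product in $D_{A,B}$ kills the Jacquet module of a stratum of kind (i).

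Permuting coordinates, assume that $I$ and $J$ are initial segments. The stratum maps equivariantly to $\mathrm{Gr}_k(A)\times\mathrm{Gr}_k(B)$ by $\theta\mapsto(A\cap\theta^{-1}B,\ \theta A\cap B)$. Let $C$ be the span of the first $k$ basis vectors. Let $P'\subset P_{A,B}$ be the stabilizer of $(C,C)$, and $Y$ the fibre over this point. The Schwartz space of the stratum is the unnormalized induction of $\mathcal S(Y)$ from $P'$. The fibre $Y$ consists of the matrices
$$\theta=\begin{pmatrix}\theta_1&\theta_2\\0&\theta_3\end{pmatrix},\qquad \theta_1\in G_k,\qquad \theta_3\big((A\oplus Ee)/C\big)\cap(B/C)=0,\tag{4}$$
with $\theta_2\in\operatorname{Hom}(E^{n+1}/C,C)$ arbitrary.

Let $U$ be the unipotent radical of $P_{A,B}$. Its subgroup $\operatorname{Hom}(E^n/A,C)\times\operatorname{Hom}(E^{n+1}/B,C)$ fixes $\theta_1$ and $\theta_3$. The first factor translates $\theta_2$ by all maps vanishing on $(A\oplus Ee)/C$. The second translates it by all maps vanishing on $\theta_3^{-1}(B/C)$. By (4), together they give all translations.

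The coinvariants of this subgroup are therefore obtained by integrating over $\theta_2$. Indeed, a compactly supported function with zero fibre integrals is annihilated by averaging over a large compact subgroup.

The group $\operatorname{Hom}(E^n/C,C)\times\operatorname{Hom}(E^{n+1}/C,C)$ also acts by translating $\theta_2$. Together with $U$ it generates the unipotent radical of $P'$, which thus acts trivially on $\mathcal S(Y)_U$. So the Jacquet module of the stratum is the normalized parabolic induction of $\delta_{P'}^{-1/2}\mathcal S(Y)_U$, where $\delta$ denotes the modulus character.

Consider the factor $G_k\times G_k$ of the Levi subgroup of $P'$. An element $(a,b)$ sends $\theta_1$ to $b^{-1}\theta_1a$. Integration over $\theta_2$ contributes the character $|\det b|^{n+1-k}$, whereas
$$\delta_{P'}(a,b)=|\det a|^{n-k}|\det b|^{n+1-k}.$$
Powers of $|\det a/\det b|$ are absorbed on multiplying by powers of $|\det\theta_1|$. Hence the inducing representation has the form
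$$\big(\mathcal S(G_k)\otimes|\det b|^{1/2}\big)\boxtimes\pi',$$
with $\pi'$ a representation of the remaining factors.

The left and right actions of the centre on $\mathcal S(G_k)$ agree up to inversion, and $|\varpi|^{1/2}=q^{-1}$. So a symmetric function of $z'_1,\dots,z'_k$ acts as the same function of $q^{-1}z_1^{-1},\dots,q^{-1}z_k^{-1}$. It follows that $\prod_{i,j\le k}(1-q^{-1}(z_iz_j')^{-1})$ acts as $\prod_{i,j\le k}(1-z_j/z_i)=0$. This element divides the first product in $D_{A,B}$. ∎

### 4.3. The open set

From now on $P=LU\subset G$ is the upper triangular parabolic with blocks $(r,[1],r)$ in $G_n$ and $(r',[1],r')$ in $G_{n+1}$. It stabilizes flags $A\subset A'\subset E^n$ and $B\subset B'\subset E^{n+1}$, where
$$\dim A=r,\qquad\dim A'=\dim B=r',\qquad\dim B'=r+1.$$
Put
$$G^\circ=\{(g_1,g_2):\ g_1A\oplus Ee\oplus g_2B=E^{n+1}=g_1A'\oplus g_2B'\}.$$
Counting dimensions, the complement of $X^\circ=H\backslash G^\circ$ is $Z=Z_{A,B}\cup Z_{A',B'}$. Let $\Phi_0\in\mathcal S(X)$ be the characteristic function of $H\backslash HK$.

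**Corollary 4.3.1.** *Let $\xi_1\in\mathcal H_L$ have as Satake transform a sufficiently large power of $D_{A,B}D_{A',B'}$. Then*
$$\Phi_1=\int_L\xi_1(l)\,\delta_P(l)^{-1/2}\,l\Phi_0\,dl$$
*is the sum of an element of $\mathcal S(X^\circ)$ and finitely many terms $u\Phi-\Phi$, with $u\in U$ and $\Phi\in\mathcal S(X)$.*

*Proof.* Restriction embeds $\mathcal S(Z)$ in $\mathcal S(Z_{A,B})\oplus\mathcal S(Z_{A',B'})$. By Proposition 4.2.1 and the exactness and transitivity of Jacquet functors, $\hat\xi_1$ kills $r_P\mathcal S(Z)$. So $\Phi_1$ maps to zero in $\mathcal S(Z)_U$. ∎

## 5. Pairs near infinity

### 5.1. Contracting elements

Call $l\in L$ *$k$-contracting* if $\operatorname{Ad}(l)\mathfrak u(\mathcal O)\subset\varpi^k\mathfrak u(\mathcal O)$, where $\mathfrak u=\operatorname{Lie}U$. Let $P^-=LU^-$ be the opposite parabolic. Put $\rho_1=(\sigma_1,\sigma_1)$ and $\mathcal C=P^-(\mathcal O)\rho_1$.

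Conjugation by $\rho_1$ interchanges $P$ and $P^-$. Hence the Lie algebras of $P^-$ and of the stabilizer of $\rho_1$ span that of $G$, and the compact set $\mathcal C$ is open. Put $\psi=\mathbf 1_{\mathcal C}/\operatorname{vol}(\mathcal C)$, and for $\xi\in\mathcal H_L$ put
$$\psi_\xi=\int_L\xi(l)\,\delta_P(l)^{-1/2}\,l^{-1}\psi\,dl.$$

**Lemma 5.1.1.** *If $\xi$ is supported on $0$-contracting elements, then $e_K\psi_\xi=\Psi\big(\hat\xi(\tilde x,\tilde y)\big)$.*

*Proof.* We work in one factor, and let $l=\operatorname{diag}(a,[a_0],b)$ be $0$-contracting. As a measure, $\psi$ is the image of the Haar measure of $U^-(\mathcal O)L(\mathcal O)$. Since $l^{-1}U^-(\mathcal O)l\subset K$, the measure $e_Kl^{-1}\psi$ is the $K$-average of the points $l^{-1}l_0\sigma_1$, for $l_0\in L(\mathcal O)$.

The matrix of such a point is block antidiagonal. Its lower left block is $b^{-1}k\bar a$, with $k$ uniformly distributed in $K_r$. This block is integral, so its elementary divisors give the type of the point. By the definition of $\Psi$ and the functional equation of $\omega_x$,
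$$\Psi^{-1}(e_Kl^{-1}\psi)=\delta_P(l)^{1/2}\int_{K_r}\omega_x(b^{-1}k\bar a)\,dk=\delta_P(l)^{1/2}\,\omega_x(a)\,\omega_{x^{-1}}(b).$$
The product $\omega_x(a)\omega_{x^{-1}}(b)$ is the zonal spherical function of $L$ with parameter $\tilde x$. Integrating against $\xi\delta_P^{-1/2}$ gives the result. ∎

### 5.2. A criterion for splitting

The proof of the next result uses the partial traces of $\wedge^jT$. These invariants also appear in [WZ, §2].

**Proposition 5.2.1.** *For every compact $\Gamma\subset G^\circ$ there is an integer $k$ such that, for all $k$-contracting $l$, every regular pair in $\Gamma l^{-1}\mathcal C$ is split.*

*Proof.* Otherwise there is a sequence of non-split pairs $(\sigma,\tau)\in gl^{-1}\mathcal C$, with $g\in\Gamma$ and with $l$ being $k$-contracting for $k\to\infty$. We pass to subsequences freely. Thus $g$ tends to a point of $G^\circ$, and within this proof $A,A',B,B'$ denote the translates of the flags by that point.

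*Limits of exterior powers.* Write the first component of $l$ as $l_1=\operatorname{diag}(a,[a_0],b)$. Scaling it by a power of $\varpi$ does not change $\sigma$. So we may assume that $a\to0$ and $b^{-1}\to0$, and that $a_0$ is a unit.

Decompose $\wedge^jE^n$ according to the three blocks. The operator $\det(a)\wedge^jl_1^{-1}$ tends to zero on each summand except one involving all of the first block and none of the last. The same holds for $\det(b)^{-1}\wedge^jl_1$, with the two blocks interchanged. The exceptional summands are lines, on which these operators act by units, and they exist only for $j\in\{r,n-r\}$. For these $j$, the upper right $j\times j$ minor of the matrix of any element of $P^-(\mathcal O)\sigma_1$ is a unit.

It follows that $\varpi^{v(\det a)-v(\det b)}\wedge^j\sigma$ tends to zero for other $j$, and to a semilinear map of rank one for these $j$. The same argument applies to $\tau$. For a subspace $V$, let $\det V$ be its top exterior power, and let $\operatorname{ann}V$ denote the multivectors whose wedge product with $\det V$ is zero. The non-zero limits are:

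| Map | Image of limit | Kernel of limit |
|---|---|---|
| $\wedge^r\sigma$ | $\det A$ | $\operatorname{ann}A'$ |
| $\wedge^{r'}\sigma$ | $\det A'$ | $\operatorname{ann}A$ |
| $\wedge^{r'}\tau$ | $\det B$ | $\operatorname{ann}B'$ |
| $\wedge^{r+1}\tau$ | $\det B'$ | $\operatorname{ann}B$ |

*Limits of characteristic polynomials.* For $\zeta\in E$ put $T_\zeta=T\operatorname{diag}(1_n,\zeta)$ and
$$\chi_\zeta(u)=\det(1+uT_\zeta)=\sum_j(\alpha_j+\zeta\beta_j)u^j.$$
Write $\wedge^jE^{n+1}=\wedge^jE^n\oplus(\wedge^{j-1}E^n\wedge e)$. Then $\alpha_j$ is the trace of $\wedge^j\tau\circ(\wedge^j\sigma\oplus0)$, and $\beta_j$ is the trace of $\wedge^j\tau\circ(0\oplus\wedge^{j-1}\sigma)$.

Let $\kappa$ be the product of the normalizing scalars for $\sigma$ and $\tau$. By the table, $\kappa\alpha_j\to0$ unless $j=r'$, and $\kappa\beta_j\to0$ unless $j=r+1$. A composite of two maps of rank one has non-zero trace exactly when neither map kills the image of the other. In both remaining cases this says that $A\oplus Ee\oplus B$ and $A'\oplus B'$ are direct sums, which is the definition of $G^\circ$. Therefore
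$$\kappa\chi_\zeta(u)\longrightarrow\alpha u^{r'}+\zeta\beta u^{r+1},\qquad\alpha\beta\ne0.\tag{5}$$

*The Hermitian form.* For $\zeta=\pm1$, the operator $T_\zeta$ is unitary for the form of Lemma 2.2.1. Decompose $E^{n+1}=V_<\oplus V_1\oplus V_>$ according as its eigenvalues have absolute value less than, equal to or greater than 1. Then $V_<$ and $V_>$ are isotropic and orthogonal to $V_1$. So $v(\Delta)$ has the same parity as the valuation of the determinant of $V_1$.

If $n$ is odd, then $r'=r+1$. Choose $\zeta=\pm1$ with $\alpha+\zeta\beta\ne0$. By (5), $\chi_\zeta$ eventually has no root of absolute value 1. Then $V_1=0$, and the pair is split.

If $n$ is even, then $r'=r$, and we take $\zeta=1$. Since $T$ is unitary of rank $2r+1$, the coefficients of $u^r$ and $u^{r+1}$ in $\chi_1$ have the same absolute value. So $|\alpha|=|\beta|$. By (5), $\chi_1$ eventually has exactly one root $u_0$ of absolute value 1, counted with multiplicity, and $u_0\to-\alpha/\beta$. Thus $V_1$ is a line.

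Let $e_0$ be the component of $e$ in $V_1$. Cramer's rule gives $e^*(1+uT)^{-1}e=\chi_0(u)/\chi_1(u)$. Taking residues at $u_0$, we obtain
$$(e_0,e_0)=e^*(e_0)=-\frac{\chi_0(u_0)}{u_0\chi_1'(u_0)}\longrightarrow1.$$
So $V_1$ is eventually spanned by a vector whose norm is a unit, and the pair is again split. In both cases we have a contradiction. ∎

## 6. The vanishing relation

### 6.1. A relation for all $t$

Put $\Pi=x_1\cdots x_r\,y_1\cdots y_{r'}$. Set $x_{r+1}=1$ if $n$ is odd, and $y_{r'+1}=1$ if $n$ is even. Define
$$\mathcal D_t=\Pi\cdot\prod_{i=1}^{r'}\prod_{j=1}^{r+1}(x_iy_j-q^{-1}t)(x_iy_j-q^{-1}t^{-1})\in\mathcal R[t^{\pm1}].$$
We extend $\Psi$ and $O(\rho,\cdot)$ linearly over $\mathbf C[t^{\pm1}]$.

**Theorem 6.1.1.** *There is an integer $N$ such that $O\big(\rho,\Psi(\mathcal D_t^NQ)\big)=0$ for every $Q\in\mathcal R$ and every non-split $\rho$.*

*Proof.* For $g=(g_1,g_2)$ write $v(g)=v(\det g_1)$. For $\Phi\in\mathcal S(X)$ and $\phi\in\mathcal S(S)$ put
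$$\langle\Phi,\phi\rangle_\rho=\int_G\Phi(g)\,\phi(g^{-1}\rho)\,t^{v(g)}\,dg.$$
The integrand has compact support, by §2.3. Changes of variable give
$$\langle\Phi_0,\phi\rangle_\rho=O(\rho,e_K\phi),\qquad\langle g\Phi,\phi\rangle_\rho=t^{-v(g)}\langle\Phi,g^{-1}\phi\rangle_\rho.\tag{6}$$

Take $\xi_1$ and $\Phi_1$ as in Corollary 4.3.1. We claim that there is a $k$ such that $\langle\Phi_1,l^{-1}\psi\rangle_\rho=0$ for all $k$-contracting $l$ and all non-split $\rho$. It suffices to check this for the two kinds of summand in that corollary.

An element of $\mathcal S(X^\circ)$ is supported on $H\Gamma$ for some compact $\Gamma\subset G^\circ$. The integrand then vanishes unless $\rho\in H\Gamma l^{-1}\mathcal C$, and Proposition 5.2.1 excludes this for large $k$. For a term $u\Phi-\Phi$, the element $lul^{-1}$ fixes $\psi$ once $k$ is large. So $u$ fixes $l^{-1}\psi$, and (6) gives the vanishing. Neither bound on $k$ depends on $\rho$, which proves the claim.

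Put $\xi_1^t(l)=t^{-v(l)}\xi_1(l)$, and let $\xi_2\in\mathcal H_L$ be supported on $k$-contracting elements. Enlarging $k$, we may assume that $\xi_2*\xi_1^t$ is always supported on $0$-contracting elements. By (6) and Lemma 5.1.1,
$$0=\langle\Phi_1,\psi_{\xi_2}\rangle_\rho=O\big(\rho,e_K\psi_{\xi_2*\xi_1^t}\big)=O\Big(\rho,\Psi\big(\hat\xi_1(t^{-1}\tilde x,\tilde y)\,\hat\xi_2(\tilde x,\tilde y)\big)\Big).$$

Take $\xi_2$ supported, in each factor, on elements $\operatorname{diag}(\varpi^ka,[a_0],\varpi^{-k}b)$, with $a$ integral and with $a_0$ and $b$ invertible over $\mathcal O$. Then $\hat\xi_2(\tilde x,\tilde y)$ can be any element of $\Pi^{2k}\mathcal R$.

On the other hand, $\hat\xi_1(t^{-1}\tilde x,\tilde y)$ is a product of factors $1-q^{-1}t^{\pm1}(x_iy_j)^{-1}$, with $i\le r'$ and $j\le r+1$. So it divides a power of $\mathcal D_t$ in $\mathcal R[\Pi^{-1},t^{\pm1}]$. Since $\Pi$ divides $\mathcal D_t$, for large $N$ we have
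$$\mathcal D_t^N\in\hat\xi_1(t^{-1}\tilde x,\tilde y)\,\Pi^{2k}\,\mathcal R[t^{\pm1}],$$
and the theorem follows. ∎

### 6.2. Proof of Theorem A

Let $k$ be as in Theorem A, and put $Q_0=\mathcal D_{-1}^{N+k}$. Since $\mathcal D_{-1}\equiv\mathcal D_t$ modulo $t+1$, the polynomial $Q_0$ lies in the ideal generated by $\mathcal D_t^N$ and $(t+1)^k$. Theorem 6.1.1 therefore gives
$$\Psi(Q_0\mathcal R)\subset\mathcal N_k.\tag{7}$$
As $q>1$, the polynomial $Q_0$ has no zero whose coordinates all have modulus at least 1. By Proposition 3.3.1, the $f$ with $f*\phi_0\in\mathcal N_k$ generate the unit ideal. Since $f\mapsto\tilde\eta f$ is an algebra automorphism of $\mathcal H$, the theorem follows from (1). ∎

## 7. Leading terms

### 7.1. Sums over lattices

Given $\rho=(\sigma,\tau)$ and a lattice $\Lambda=h\mathcal O^n$, let $\lambda$ be the type of $\sigma$ on $\Lambda$, and let $\mu$ be the type of $\tau$ on $\Lambda\oplus\mathcal Oe$. Put
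$$\nu(\rho,\Lambda)=(\mu_1,\lambda_1,\mu_2,\lambda_2,\dots)\in\mathbf Z_{\ge0}^n,\qquad\ell(\Lambda)=v(\det h).$$
We regard $\phi\in\mathcal M$ as a finitely supported function of $\nu\in\mathbf Z_{\ge0}^n$, vanishing unless $\nu_i\ge\nu_{i+2}$ for all $i$. Then
$$O(\rho,\phi)=\sum_\Lambda\phi(\nu(\rho,\Lambda))\,t^{\ell(\Lambda)}.$$

The $2\times2$ blocks in the next proof are modelled on those of the five-diagonal matrices of [CMV].

**Lemma 7.1.1.** *Let $n\ge2$ and $k\geq 0$, and let $\phi\in\mathcal N_2$ be supported where $\nu_1\le k$. Then the function $\phi'(\nu')=\phi(k,\nu')$ lies in the space $\mathcal N_2$ for $n-1$.*

*Proof.* Let $\rho'=(\sigma',\tau')\in S_{n-1}\times S_n$ be non-split, and let $e'$ be the last basis vector of $E^n$. Put $a=\varpi^{-k}$ if $k\ge1$, and $a=0$ if $k=0$. In both cases $c=\varpi^{2k}(1-a^2)$ is a unit. Let $\tau_0$ be the involution of $Ee'\oplus Ee$ with matrix
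$$\begin{pmatrix}-a&\varpi^{-k}\\c\varpi^{-k}&a\end{pmatrix},$$
and put $\rho=(\sigma,\tau)=(\tau',\ \sigma'\oplus\tau_0)$.

If $(\,,)'$ is the form attached to $\rho'$, then $\sigma$ and $\tau$ are anti-unitary for $c(\,,)'\oplus\langle1\rangle$. A stable subspace containing $e$ contains $e'$. Its intersection with $E^n$ is stable under $\sigma'$ and $\tau'$, so it is the whole space. By Lemma 2.2.1, $\rho$ is regular and non-split.

A lattice contributes to $O(\rho,\phi)$ only if $\varpi^k\tau$ preserves $\Lambda\oplus\mathcal Oe$. Applying this map to $e$ gives $e'\in\Lambda$. Applying $e^*\varpi^k\tau$ to $\Lambda$ shows that the $e'$-coordinate is integral on $\Lambda$. Hence $\Lambda=\Lambda'\oplus\mathcal Oe'$ for a lattice $\Lambda'\subset E^{n-1}$.

For such a lattice, the type of $\tau$ is obtained by inserting $k$ into the type of $\sigma'$ on $\Lambda'$. Thus $\phi(\nu(\rho,\Lambda))=\phi'(\nu(\rho',\Lambda'))$, both sides being zero if the type of $\sigma'$ has an entry exceeding $k$. So $O(\rho',\phi')=O(\rho,\phi)$. ∎

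### 7.2. Computations in low rank

The following lemma is essentially contained in [LRZ] for $n=1$, and in [Ch] for $n=2$. We include a short proof.

**Lemma 7.2.1.** *Let $n\le2$. If $\phi\in\mathcal N_2$ is supported where $\nu_1=0$, then $\phi=0$.*

*Proof.* For $n=1$, take $\sigma=\sigma_0$, and let $\tau$ have matrix $\left(\begin{smallmatrix}-a&1\\1-a^2&a\end{smallmatrix}\right)$ with $a=1+\varpi$. Then $\Delta=1-a^2$ has valuation 1, and $O(\rho,\phi_0)=1+t^{-1}$ has a simple zero at $-1$.

For $n=2$, write $\phi(j)$ for $\phi(0,j)$. Suppose that $\phi\neq0$, and let $J$ be the largest integer with $\phi(J)\ne0$. Choose $k\ge0$ and $M>\max(k,J)$ with $k+M$ odd, and give $E^3$ the form $\operatorname{diag}(\varpi^k,\varpi^M,1)$. Let $\sigma$ have matrix $\operatorname{diag}(1,-1)$. Let the matrix of $\tau$ be the reflection in $b=(1,1,1)$, a vector whose norm is a unit. By Lemma 2.2.1 the pair is non-split.

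Considering $\tau e$ and $e^*\tau$, we see that $\Lambda\oplus\mathcal Oe$ is $\tau$-stable exactly when
$$(1,1)\in\Lambda,\qquad(\Lambda,b)\subset\mathcal O,\qquad\bar\Lambda=\Lambda.$$
The last condition says that $\Lambda$ comes from an $\mathcal O_F$-lattice in $F^2$. Each such lattice is uniquely of the form
$$\{(\varpi^{-i_1}u_1,\varpi^{-i_2}u_2):\ u_1,u_2\in\mathcal O_F,\ u_2\equiv\varepsilon u_1\bmod\varpi^j\},\qquad\varepsilon\in(\mathcal O_F/\varpi^j)^\times.$$
Here $j$ is the type of $\sigma$, and $\ell=j-i_1-i_2$. The first condition holds in two cases:

- (a1) $i_1,i_2\ge j$;
- (a2) $i_1=i_2=i$ with $0\le i<j$, and $\varepsilon\equiv1\bmod\varpi^{j-i}$.

The second condition also holds in two cases:

- (b1) $i_1\le k$ and $i_2\le M$;
- (b2) $i_1-k=i_2-M=j-i$ with $0\le i<j$, and $\varepsilon\equiv-1\bmod\varpi^{j-i}$.

Cases (a2) and (b2) are incompatible, since $k\ne M$. Let $N_j$ be the order of $(\mathcal O_F/\varpi^j)^\times$, with $N_0=1$. Adding the other three combinations, and summing the geometric series in $i_2$, gives
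$$O(\rho,\phi)=R_k(t)+t^{-k-M}R_k(t^{-1}),$$
where
$$R_k(t)=\sum_j\phi(j)\left(\sum_{i=0}^{\min(k,j-1)}q^it^{j-2i}+\frac{N_j}{1-t^{-1}}\sum_{i=j}^kt^{-i}\right).$$
The derivative of $O(\rho,\phi)$ at $t=-1$ is an affine function of $M$ with slope $-R_k(-1)$. So $R_k(-1)=0$ for all $k\ge0$, and trivially also for $k<0$. But in $R_J(-1)-R_{J-2}(-1)$ the terms with $j<J$ cancel, leaving
$$(-1)^J\phi(J)\big(q^{J-1}+N_J/2\big),$$
where $q^{J-1}$ is omitted if $J=0$. This is non-zero, a contradiction. ∎

**Proposition 7.2.2.** *If $0\ne\phi\in\mathcal N_2$, then every entry of the lexicographically largest $\nu$ in the support of $\phi$ is positive.*

*Proof.* Since $\nu_i\ge\nu_{i+2}$, it suffices to treat $\nu_n$ and, when $n\geq2$, $\nu_{n-1}$. Lemma 7.1.1 with $k=\nu_1$ gives a non-zero element of $\mathcal N_2$ in rank $n-1$, whose largest index is $(\nu_2,\dots,\nu_n)$. Repeat this until the rank is 2, and then until it is 1, applying Lemma 7.2.1 in each of these two ranks. ∎

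### 7.3. Proof of Theorem B

By Lemma 3.1.1 and §2.3, it suffices to show that $\mathcal N_2\cap\mathcal M_{\le d}$ has codimension $\asymp d^{\,n-1}$ in $\mathcal M_{\le d}$.

The dimension of $\mathcal R_{\le d}$ is $\binom{d+r}{r}\binom{d+r'}{r'}$, a polynomial in $d$ of degree $n$. Take $Q_0\in\mathcal R_{\le d_0}$ as in (7), with $k=2$. The codimension is then at most
$$\dim\mathcal R_{\le d}-\dim\mathcal R_{\le d-d_0}\ll d^{\,n-1}.$$
Conversely, the functions in $\mathcal M_{\le d}$ supported where $\nu_n=0$ form a space of dimension $\asymp d^{\,n-1}$. This space meets $\mathcal N_2$ trivially, by Proposition 7.2.2. ∎

### 7.4. Proof of Theorem C

If $n\ge2$, the image of $f_1\otimes1$ or of $1\otimes f_2$ is supported where $\nu_1\nu_2=0$. So the first assertion follows from Proposition 7.2.2.

We recall the semi-Lie orbital integral of [Ch]. It is attached to a matrix $\gamma\in G_m$ with $\gamma\bar\gamma=1$, a vector $u\in F^m$ and a covector $u^*$ on $F^m$. The triple is non-split if $\det(u^*\gamma^{i-j}u)_{0\le i,j<m}$ is non-zero of odd valuation. Up to the sign of $s$, the integral of $\phi\in\mathcal S(S_m)^{K_m}$ is
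$$\sum_\Lambda\phi\big(\text{type of }\gamma\circ\sigma_0\text{ on }\Lambda\otimes\mathcal O\big)\,t^{\ell(\Lambda)},\qquad t=-q^{-s},$$
summed over the $\mathcal O_F$-lattices with $u\in\Lambda$ and $u^*(\Lambda)\subset\mathcal O_F$.

Suppose that the derivative vanishes for all non-split triples. As in §2.3, all these sums are then divisible by $(t+1)^2$.

For $m\ge3$, take $(u,u^*)=(e,e^*)$. The sum is $O((\sigma_0,\gamma\circ\sigma_0),\phi_0\otimes\phi)$ for $n=m-1$. Every pair is $H$-conjugate to one of this form, so $\phi_0\otimes\phi\in\mathcal N_2$. Proposition 7.2.2 gives $\phi=0$.

For $m=2$, the triples $(\operatorname{diag}(1,-1),(1,1),(\varpi^k,\varpi^M))$ give exactly the sums in the proof of Lemma 7.2.1, so again $\phi=0$. For $m=1$, the triple $(1,1,\varpi)$ gives $1+t^{-1}$ times the single value of $\phi$. ∎

### 7.5. Concluding remarks

**Remark 7.5.1.** For $n=1$, Theorem 6.1.1 can be checked directly with $N=1$. For $j\ge1$, the polynomial $O(\rho,\Psi(y^j))$ is a combination of $(t/q)^j$ and $(qt)^{-j}$ with coefficients independent of $j$, and $\mathcal D_t=y(y-q^{-1}t)(y-q^{-1}t^{-1})$. For $n\ge2$ we have determined neither the least possible $N$ nor the exact kernel of $\partial\mathrm{Orb}$.
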